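\documentclass[aps,10pt,final,notitlepage,oneside,nobibnotes,showpacs,centertags]{revtex4}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand\ba{\begin{eqnarray}}
\newcommand\ea{\end{eqnarray}}
\newcommand\nn{\nonumber}
\newcommand\uu{{\uparrow\uparrow}}
\newcommand\ud{{\uparrow\downarrow}}
\newcommand\hs{\hat\sigma}

\begin{document}

\title{Method for Measuring the Ratio of the Proton Form Factors\\
That Is Exact to All Orders in Lepton Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio $G_E/G_M$ of the proton form factors is shown to equal a ratio of the coefficients of
spin transfer from the target to the recoil proton, multiplied by a kinematic factor fixed by the
recoil momentum. The relation holds for any process in which the proton absorbs a single virtual
photon, including elastic and radiative lepton scattering and the photoproduction of pairs.
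It is valid at any energy and lepton mass and to all orders in the radiative corrections on the
lepton side, provided that the event selection is axially symmetric in the rest frame of the
system recoiling against the proton. It is linear in $G_E$ and involves neither the degree of
target polarization nor the analyzing power. A second exact relation gives $G_E^2/G_M^2$ through
the cross sections without and with proton spin flip. For an unpolarized beam, these two are
proved to be the only ratios that are independent of the lepton dynamics. The Akhiezer--Rekalo
formula is also put in an exact form, which applies to circularly polarized photons as well.
The interference with two-photon exchange drops out of all three relations for a photon beam
and for the average over the two lepton charges.
\end{abstract}

\pacs{13.40.Gp, 13.40.Ks, 13.60.-r, 13.88.+e}

\maketitle

\section*{Introduction}

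The electric and magnetic Sachs form factors, $G_E(Q^2)$ and $G_M(Q^2)$, describe the charge and
current distributions in the proton, and every theory of its quark structure is tested against
them. They were first separated by means of the Rosenbluth formula \cite{Rosen},
\ba
\frac{d\sigma}{d\Omega}\propto G_E^2+\frac{\tau}{\varepsilon}\,G_M^2\,,\qquad
\tau=\frac{Q^2}{4M^2}\,,\qquad \varepsilon^{-1}=1+2(1+\tau)\tan^2\frac{\theta_e}{2}\,,
\label{Ros}
\ea
where $M$ is the proton mass and $\theta_e$ is the electron scattering angle. Akhiezer and Rekalo
\cite{AR} (see also \cite{ACG}) related their ratio to the transverse and longitudinal
polarizations that the recoil proton receives from a longitudinally polarized electron,
\ba
\frac{G_E}{G_M}=-\frac{P_t}{P_l}\,\frac{E+E_2}{2M}\tan\frac{\theta_e}{2}\,.
\label{AR}
\ea
Here, $E$ and $E_2$ are the initial and final electron energies. The two methods disagree at large
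$Q^2$ \cite{JLab}, which has drawn attention to two-photon exchange \cite{GV} and to radiative
corrections in general. Equation (\ref{AR}) remains the basis of the newest measurements \cite{SBS}.

Galynskii, Kuraev, and Bystritskiy \cite{GKB} suggested a method that needs no beam polarization.
If both proton spins are projected on the recoil direction, the cross sections without and with
spin flip obey
\ba
\frac{\sigma_\uu}{\sigma_\ud}=\frac{\varepsilon}{\tau}\,\frac{G_E^2}{G_M^2}\,.
\label{GKB}
\ea
They derived this in the Born approximation for $ep\to ep$ and, with $\varepsilon=1$, for
$ep\to ep\gamma$ and $\gamma p\to e\bar ep$ in the peripheral high-energy limit. Galynskii and
Gerasimov \cite{GG} showed that two-photon exchange replaces $G_E$ and $G_M$ in the elastic formula
by generalized form factors. Partially polarized targets were studied further in \cite{Gal}.

Radiation from the lepton modifies both Eq.~(\ref{AR}) and Eq.~(\ref{GKB}). For Eq.~(\ref{AR}),
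the correction is known in the first order in $\alpha$ \cite{AAM,AAIM} and with the leading
logarithms summed \cite{AAM2}; it is of the order of one percent. Work on the corrections to
lepton--proton scattering continues and has reached the second order \cite{CHW,Ronchi}.
Each such calculation is tied to a particular process and a particular accuracy.

In this work, we find relations to which these corrections vanish identically. Consider the process
\ba
b(p_1)+p(p)\to X+p(p')\,,\qquad q=p'-p\,,\qquad Q^2=-q^2\,,
\label{proc}
\ea
where the beam particle $b$, of mass $m$ and velocity $\beta$, is a lepton or a photon, and $X$ is
any system of leptons and photons. In the laboratory frame, let the $z$ axis point along the recoil
momentum, and choose the $x$ axis so that the beam direction is $(\sin\theta,0,\cos\theta)$ with
$\sin\theta>0$. The axes $x,y,z$ are right-handed. Put
\ba
v=\frac{\beta\sin\theta}{\sqrt{1+\tau}-\beta\sqrt{\tau}\cos\theta}\,.
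\label{v}
\ea
For an unpolarized beam, a target polarization $S_j$ produces the recoil polarization $D_{ij}S_j$.
The main result is
\ba
\frac{G_E}{G_M}=\sqrt{\tau}\;v\;\frac{D_{xz}}{D_{yy}-D_{xx}}\,.
\label{main}
\ea
The exact counterpart of Eq.~(\ref{GKB}) is
\ba
\frac{G_E^2}{G_M^2}=\frac{\tau v^2\,\sigma^z_\uu}{\sigma^z_\ud-(2+v^2)\,\sigma^y_\ud}\,,
\label{flip}
\ea
where the superscript is the common axis of projection of the two spins. For a beam carrying
helicity and an unpolarized target, the recoil polarization $\vec P$ satisfies
\ba
\frac{G_E}{G_M}=-\frac{\sqrt{\tau}}{v}\,\frac{P_x}{P_z}\,.
\label{hel}
\ea

We prove Eqs.~(\ref{main})--(\ref{hel}) for nonzero denominators under three conditions.

(i) The process goes through the single-photon mechanism. By this we mean the sum of all diagrams
that separate, when one photon line is cut, into the vertex $p\to p'$ and a block $b\to X$.
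The block may contain any number of loops, hard photons, and pairs.

(ii) The weight with which an event is counted does not change when all particles of $X$ are rotated
about the beam direction in the rest frame of $X$. Summing over all $X$ is the simplest example.

(iii) The spin state of the beam is invariant under the same rotations. This is so for any
unpolarized beam and for circularly polarized photons. For longitudinally polarized leptons it holds
up to a term proportional to $m/M$, which we bound in the Appendix.

Condition (i) can be relaxed. For a photon beam, or after averaging over $\ell^-$ and $\ell^+$ beams,
the interference with two-photon exchange and with emission from the proton cancels. The square of
the amplitude of emission from the proton is not removed. For a beam of one lepton charge, the
two-photon interference also remains.

The tools used below are known. The decomposition of a photoabsorption tensor into transverse and
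longitudinal parts is standard \cite{BGMS}, and structure functions of the lepton tensor have been
used to organize radiative corrections \cite{LMQS}. Proton spin correlations in the Born
approximation are treated in \cite{Scofield,Dombey,Gakh}. Pair photoproduction with only the recoil
proton detected, where charge-odd terms cancel, was considered in \cite{Bartos,PV}, and the
comparison of $e^+$ and $e^-$ in polarization transfer in \cite{PBS}. The closest precursor of
Eq.~(\ref{hel}) is Eq.~(39) of Afanasev, Akushevich, Ilyichev, and Merenkov \cite{AAIM}. There the two
spin-dependent coefficients of the first-order radiative tail have a common factor, which is the
first-order form of the cancellation proved here. To our knowledge, the all-order relations
(\ref{main})--(\ref{hel}), their validity for all processes (\ref{proc}), and the uniqueness of
Eqs.~(\ref{main}) and (\ref{flip}) are new.

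An experiment based on Eq.~(\ref{main}) requires only the two transverse components of the recoil
polarization. Their common analyzing power cancels, as does the degree of target polarization, and
one orientation of the target spin is enough (see Appendix). Since the relation is linear in $G_E$,
it gives the sign of $G_E/G_M$ and keeps its sensitivity near a zero of $G_E$, where Eq.~(\ref{GKB})
loses it. For $\beta=1$, the factor $v$ does not contain the beam energy, so an untagged
bremsstrahlung beam may be used.

\section*{Proton current in the diagonal spin basis and the exact lepton tensor}

We work in the Breit frame of the two protons, where $q=(0,0,0,Q)$. It is connected with both proton
rest frames by boosts along $z$, so the axes $x,y,z$ are common to the two spins. Projection on $z$
gives the diagonal spin basis \cite{Sikach,GS}. As a matrix between two-component spinors, the
proton current has the well-known form \cite{Dombey,GS}
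\ba
J^\mu=2M\,(G_E,\; ig\hs_y,\; -ig\hs_x,\; 0)\,,\qquad g=\sqrt{\tau}\,G_M\,,
\label{J}
\ea
where $\hs_i$ are the Pauli matrices and $G_E$, $G_M$ are real. The beam momentum in this frame is
\ba
p_1=(E_B,\;vE_B,\;0,\;p_{1z})\,,\qquad 0<v<1\,,
\label{p1}
\ea
with $v$ given by Eq.~(\ref{v}) (see Appendix).

By condition (i), the amplitude is $j_\mu J^\mu$. The vector $j^\mu(X,h)$, where $h$ labels the beam
spin, is the complete block $b\to X$ together with the dressed photon propagator. It is Lorentz
covariant and depends on the proton momenta only through $q$. All cross sections below are
differential in the recoil momentum. They are determined by the Hermitian nonnegative tensor
\ba
L^{\mu\nu}=\sum_{h,h'}\varrho_{hh'}\sum_X\int d\Phi_X\,f(X)\,j^\mu(X,h)\,j^{\nu*}(X,h')\,.
\label{L}
\ea
Here, $\varrho$ is the beam density matrix, $f\geq0$ is the weight of the event, and $d\Phi_X$ is the
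invariant phase space at total momentum $p_1-q$. The spins in $X$ are summed over, and factors common
to all spin states are absorbed in $L$. As usual, $f$ must be insensitive to infinitely soft photons,
and separate terms are defined with a covariant infrared regulator. Since $J^z=0$, only the
components of $L$ orthogonal to $q$ are needed.

In the space orthogonal to $q$, take the basis
\ba
e_0=\Gamma(1,v,0,0)\,,\quad e_1=\Gamma(v,1,0,0)\,,\quad e_2=(0,0,1,0)\,,\qquad
\Gamma=(1-v^2)^{-1/2}\,,
\ea
and put $e_\pm=(e_1\pm ie_2)/\sqrt2$. By Eq.~(\ref{p1}), $e_1$ and $e_2$ are orthogonal to both
$p_1$ and $q$. The rotation $R_\varphi$ of the plane $(e_1,e_2)$ therefore leaves $p_1$, $q$, and $e_0$
fixed and multiplies $e_\pm$ by $e^{\mp i\varphi}$. This is the rotation that appears in conditions
(ii) and (iii).

Substitute $X\to R_\varphi X$ in Eq.~(\ref{L}). The measure and the sum over final spins are invariant.
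So are $f$ and $\varrho$, by conditions (ii) and (iii). The covariance of $j^\mu$ then gives
$L=R_\varphi LR_\varphi^T$. In the expansion $L^{\mu\nu}=\sum L_{ab}\,e_a^\mu e_b^{\nu*}$ with
$a,b=0,\pm1$, the rotation multiplies $L_{ab}$ by $e^{-i(a-b)\varphi}$. Hence only the diagonal
coefficients survive. Denoting them by $L_{00}=L_L$ and $L_{\pm\pm}=L_T\pm L_A$, we have
\ba
L^{\mu\nu}=L_L\,e_0^\mu e_0^\nu+L_T\,(e_1^\mu e_1^\nu+e_2^\mu e_2^\nu)
+iL_A\,(e_2^\mu e_1^\nu-e_1^\mu e_2^\nu)\,,
\label{Ldec}
\ea
with $L_L\geq0$ and $L_T\geq|L_A|$. The reflection $y\to-y$ shows that $L_A=0$ for an unpolarized beam.
No expansion in $\alpha$ has been made, so the decomposition holds in each order and for the sum of
all orders.

Introduce the combinations
\ba
W=\Gamma^2(L_T+L_L)\,,\qquad N=\Gamma^2(v^2L_T+L_L)=W-L_T\,,\qquad H=\Gamma L_A\,.
\label{WNH}
\ea
Both $W$ and $N$ are positive unless $L$ vanishes. The Breit-frame components of Eq.~(\ref{Ldec}) are
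\ba
&&L^{00}=N\,,\qquad L^{xx}=L_T+v^2W\,,\qquad L^{yy}=L_T\,,\qquad L^{0x}=L^{x0}=vW\,,\nn\\
&&L^{y0}=-L^{0y}=ivH\,,\qquad L^{yx}=-L^{xy}=iH\,.
\label{comp}
\ea
Thus, whatever happens in the lepton block, $L^{xx}-L^{yy}=vL^{0x}$ and $L^{y0}=vL^{yx}$.

\section*{Cross sections for arbitrarily polarized protons}

According to Eq.~(\ref{J}), $j_\mu J^\mu=2M(j^0K_0+j^xK_x+j^yK_y)$, where $K_0=G_E$, $K_x=-ig\hs_y$, and
$K_y=ig\hs_x$. The target density matrix $\rho=(1+S_i\hs_i)/2$ goes over into the unnormalized recoil
density matrix $\rho'=\sum L^{ab}K_a\rho K_b^\dagger$, with $a,b=0,x,y$. Inserting Eq.~(\ref{comp}) gives
\ba
\rho'&=&G_E^2N\rho+g^2(L_T+v^2W)\,\hs_y\rho\,\hs_y+g^2L_T\,\hs_x\rho\,\hs_x
-iG_E\,g\,vW\,(\hs_y\rho-\rho\,\hs_y)\nn\\
&&-\,G_E\,g\,vH\,(\hs_x\rho+\rho\,\hs_x)-ig^2H\,(\hs_x\rho\,\hs_y-\hs_y\rho\,\hs_x)\,.
\ea
The cross section for finding the recoil spin along the unit vector $\vec\zeta$ is
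\ba
\sigma(\vec S,\vec\zeta\,)=\frac12\,{\rm Tr}\,\rho'(1+\zeta_i\hs_i)
=\frac12\left(\sigma_0+A_jS_j+\Pi_i\zeta_i+\zeta_iT_{ij}S_j\right),
\label{sig}
\ea
so that $D_{ij}=T_{ij}/\sigma_0$ and $P_i=\Pi_i/\sigma_0$. Multiplying out the Pauli matrices, we find
the nonzero coefficients
\ba
&&\sigma_0=G_E^2N+g^2(2L_T+v^2W)\,,\qquad T_{zz}=G_E^2N-g^2(2L_T+v^2W)\,,\nn\\
&&T_{xx}=G_E^2N-g^2v^2W\,,\qquad T_{yy}=G_E^2N+g^2v^2W\,,\qquad
T_{xz}=-T_{zx}=2G_E\,g\,vW\,,\label{T}\\
&&\Pi_x=A_x=-2G_E\,g\,vH\,,\qquad \Pi_z=-A_z=2g^2H\,.\label{Pi}
\ea

The three relations now follow. First, $T_{yy}-T_{xx}=2g^2v^2W$ contains the same function $W$ as
$T_{xz}$, which proves Eq.~(\ref{main}). Second, for an unpolarized beam,
\ba
\sigma^z_\uu=G_E^2N\,,\qquad \sigma^z_\ud=g^2(2L_T+v^2W)\,,\qquad \sigma^y_\ud=g^2L_T\,.
\label{three}
\ea
Therefore $\sigma^z_\ud-(2+v^2)\sigma^y_\ud=g^2v^2N$, which proves Eq.~(\ref{flip}). Both denominators
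are positive when $G_M\neq0$ and $L\neq0$. Third, $H$ cancels in the ratios formed from
Eq.~(\ref{Pi}). This proves Eq.~(\ref{hel}) and its analog for the beam--target asymmetries,
$G_E/G_M=\sqrt{\tau}A_x/(vA_z)$.

For partially polarized protons, every $T_{ij}$ is multiplied by the same product of the target
polarization and the analyzing power. This product cancels in Eq.~(\ref{main}). It also cancels in
the following equivalent form of Eq.~(\ref{flip}):
\ba
\frac{G_E^2}{G_M^2}=\frac{\tau v^2\,(D_{xx}+D_{yy})}{D_{yy}-D_{xx}-v^2(D_{xx}-D_{zz})}\,.
\label{flip2}
\ea
Comparing Eqs.~(\ref{main}) and (\ref{flip2}) thus tests the single-photon mechanism at one kinematic
point, with no lepton radiative correction to subtract.

The relations are linear in the cross sections. At fixed $Q^2$ they may be integrated over the recoil
angle and the beam spectrum with any weight $w$:
\ba
\frac{G_E}{G_M}=\sqrt{\tau}\;\frac{\int w\,v\,T_{xz}}{\int w\,(T_{yy}-T_{xx})}\,,\qquad
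\frac{G_E}{G_M}=-\sqrt{\tau}\;\frac{\int w\,\Pi_x}{\int w\,v\,\Pi_z}\,.
\label{int}
\ea
The elastic peak therefore need not be separated from its radiative tail. If all events are instead
analyzed with the elastic value $v=v_0$, as in Eq.~(\ref{AR}), the extracted ratio is multiplied by
$\int wvH/(v_0\int wH)$. Under conditions (i)--(iii), this factor is the entire radiative correction.
Since $v$ decreases with the mass of $X$ [see Eq.~(\ref{vinv})], the factor is less than unity when
$H$ keeps its sign. This agrees with the sign of the first-order correction found in \cite{AAM,AAIM}.

Condition (ii) allows any cuts on the particle content of $X$, and on energies and polar angles in
its rest frame. Laboratory cuts on the particles of $X$ generally violate it. It can be restored by
weighting events with the inverse detection efficiency, provided that the efficiency is nonzero at all
azimuths $\varphi$. Elastic events and events with exactly collinear radiation are not affected,
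because $R_\varphi$ does not move their momenta.

Equations (\ref{three}) also show what becomes of Eq.~(\ref{GKB}) in general:
\ba
\frac{\sigma^z_\uu}{\sigma^z_\ud}=\frac{\varepsilon_X}{\tau}\,\frac{G_E^2}{G_M^2}\,,\qquad
\varepsilon_X=\frac{v^2L_T+L_L}{(2-v^2)L_T+v^2L_L}\,,\qquad
\frac{v^2}{2-v^2}\leq\varepsilon_X\leq\frac{1}{v^2}\,.
\label{eps}
\ea
The bounds follow because $\varepsilon_X$ increases with $L_L/L_T$. In the peripheral limit $v\to1$
they force $\varepsilon_X\to1$. This extends the high-energy result of \cite{GKB} to all orders and
bounds its error. At finite energy, $\varepsilon_X$ depends on the lepton dynamics through $L_L/L_T$.

Let us show that Eqs.~(\ref{main}) and (\ref{flip}) are the only ways to eliminate $L_L/L_T$ by a
ratio of cross sections with an unpolarized beam. Put $\xi=G_E/g$ and use $L_T=W-N$. By
Eq.~(\ref{T}), any ratio of two linear combinations of the cross sections (\ref{sig}), with
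coefficients that depend only on the kinematics, has the form
\ba
F=\frac{(a\xi^2+b)N+(c\,\xi+d)W}{(a'\xi^2+b')N+(c'\xi+d')W}\,.
\ea
As $L_L/L_T$ runs from zero to infinity, $N/W$ runs from $v^2$ to $1$. The ratio $F$ is independent
of $N/W$ for all $\xi$ if and only if $(a\xi^2+b)(c'\xi+d')=(a'\xi^2+b')(c\,\xi+d)$ identically, that is,
\ba
ac'=a'c\,,\qquad ad'=a'd\,,\qquad bc'=b'c\,,\qquad bd'=b'd\,.
\ea
Each of the vectors $(a,a')$ and $(b,b')$ is thus parallel to each of $(c,c')$ and $(d,d')$. If both
pairs contain a nonzero vector, all four are parallel and $F$ is a constant. Otherwise one pair
vanishes. If it is the first, $F$ is a linear fractional function of the ratio in Eq.~(\ref{main}).
If it is the second, $F$ is a linear fractional function of the ratio in Eq.~(\ref{flip}). This proves
the assertion.

\section*{Generalization to multiphoton exchange and to a deuteron target}

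We now drop condition (i), still neglecting weak interactions. Multiply the coupling of the photon to
the hadronic current by a formal parameter $Z$. For $q\neq0$, the amplitude of process (\ref{proc}) is
$Z{\cal M}_1+Z^2{\cal M}_2+\ldots$, where each ${\cal M}_n$ contains all orders of the lepton coupling.
In ${\cal M}_1$ the hadronic current acts once, so ${\cal M}_1$ satisfies condition (i).

Apply charge conjugation to the lepton and photon fields, leaving the hadron fields unchanged. The
only effect on the Lagrangian is $Z\to-Z$, and all momenta and spins are preserved. Consequently,
for every spin configuration,
\ba
\sigma(b\to X;\,Z)=\sigma(\bar b\to\bar X;\,-Z)\,.
\ea
The average over $\ell^-$ and $\ell^+$ beams, with equal polarizations and conjugate selections, is
therefore even in $Z$. For a photon beam $\bar b=b$, so the cross section itself is even in $Z$ if $f$
is symmetric under $\ell^+\leftrightarrow\ell^-$. In both cases,
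\ba
\sigma(\vec S,\vec\zeta\,)=Z^2\sigma^{(2)}(\vec S,\vec\zeta\,)+O(Z^4)\,,
\ea
where $\sigma^{(2)}$ is given by Eqs.~(\ref{sig})--(\ref{Pi}). The whole $Z^3$ term has cancelled,
together with its lepton radiative corrections. That term comprises the interference of the
single-photon amplitude with two-photon exchange, with bremsstrahlung from the proton, and with the
Compton mechanism of pair production.

Some of the $Z^4$ terms preserve condition (i). These are the hadronic vacuum polarization and the
virtual corrections to the proton vertex, the latter being included in $G_E$ and $G_M$. The remaining
multiphoton exchanges are of relative order $\alpha^2$. There is also the squared amplitude for
emission of a real or timelike photon by the proton. Its leading soft part does not depend on the
spins \cite{MP}. Its hard part is a background which, in the radiative tail and in pair production,
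is of the same order in $\alpha$ as the signal.

The effect of such a background is limited by its unpolarized cross section $\sigma_{\rm bg}$.
Indeed, by Eq.~(\ref{sig}), $T_{ij}$ and $\Pi_i$ are half-sums, with signs, of four nonnegative cross
sections whose plain half-sum is $\sigma_0$. Hence
\ba
|\Delta T_{ij}|\leq\sigma_{\rm bg}\,,\qquad |\Delta\Pi_i|\leq\sigma_{\rm bg}\,.
\ea

With one lepton charge, no choice of spin observables at a fixed kinematic point can remove two-photon
exchange from elastic scattering, because its amplitude contains a term with the same spin structure
as the $G_E$ term \cite{GV,GG}.

Equation (\ref{comp}) does not depend on the spin of the target. For the deuteron, the Breit-frame
current \cite{ACG} is, up to a common factor,
\ba
J^\mu=\left(G_C+\tfrac43\tau G_Q-2\tau G_Q\hat s_z^2\,,\;\; ig\hat s_y\,,\;\; -ig\hat s_x\,,\;\;0\right).
\ea
Here, $\hat s_i$ are the spin-1 matrices, $G_C$, $G_Q$, and $G_M$ are the charge, quadrupole, and
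magnetic form factors, $g=\sqrt\tau\,G_M$, and $\tau$ is formed with the deuteron mass. For an
unpolarized beam and target, the same calculation as above gives
\ba
\rho'\propto\rho_{\rm d}-\tfrac12\,g^2v^2W\,(\hat s_x^2-\hat s_y^2)
-2\tau G_Q\,g\,vW\,(\hat s_x\hat s_z+\hat s_z\hat s_x)\,,
\ea
where $\rho_{\rm d}$ is a function of $\hat s_z^2$. The two matrices in parentheses are
trace-orthogonal to each other and to $\rho_{\rm d}$, and the square of each has trace 2. The tensor
polarization of the recoil deuteron therefore obeys
\ba
\frac{G_Q}{G_M}=\frac{v}{4\sqrt\tau}\,
\frac{\langle\hat s_x\hat s_z+\hat s_z\hat s_x\rangle}{\langle\hat s_x^2-\hat s_y^2\rangle}\,.
\label{deut}
\ea
This relation is exact under conditions (i) and (ii), and requires no polarization of the beam or
the target.

\section*{Conclusion}

The Born relation (\ref{GKB}) between the spin-flip cross sections and the Sachs form factors has been
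replaced by Eqs.~(\ref{main}) and (\ref{flip}). They hold to all orders in lepton radiation, at
arbitrary kinematics, and in the same form for electron, muon, and photon beams. No other ratio of
cross sections with an unpolarized beam is independent of the lepton dynamics. The same symmetry makes
the polarization-transfer formula exact in the form (\ref{hel}) and gives Eq.~(\ref{deut}) for the
deuteron. In each case the calculation of the lepton radiative correction is replaced by evaluating
the factor (\ref{v}) from the measured recoil momentum. Pair photoproduction has the further advantage
that the two-photon interference cancels with a single beam.

Hard emission from the proton and departures of the acceptance from axial symmetry must still be
estimated for a given apparatus. We have not studied counting rates.

\begin{flushright}{\bf Appendix}\end{flushright}
\section*{Kinematics and Polarizations in the Laboratory Reference Frame}

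In the laboratory frame,
\ba
p=(M,0,0,0)\,,\qquad p'=M\bigl(1+2\tau,\,0,\,0,\,2\sqrt{\tau(1+\tau)}\,\bigr)\,,\qquad
p_1=E\,(1,\,\beta\sin\theta,\,0,\,\beta\cos\theta)\,.\nn
\ea
The 4-velocity of the Breit frame is $b_0=(p+p')/(2M\sqrt{1+\tau})=(\sqrt{1+\tau},0,0,\sqrt\tau)$. Hence
$E_B=p_1b_0=E(\sqrt{1+\tau}-\beta\sqrt\tau\cos\theta)$. The component $p_{1x}=E\beta\sin\theta$ is not
changed by the boost, and the ratio $p_{1x}/E_B$ is Eq.~(\ref{v}).

Let $M_X\geq m$ be the mass of $X$, and put $\Delta=-2p_1q=M_X^2-m^2+Q^2\geq Q^2$. In the Breit frame,
$p_{1z}=\Delta/2Q$ and $E_B=(4ME-\Delta)/(4M\sqrt{1+\tau})$. The condition $p_1^2=m^2$ gives
\ba
1-v^2=\frac{1+\tau}{\tau}\;\frac{\Delta^2+4m^2Q^2}{(4ME-\Delta)^2}\,.
\label{vinv}
\ea
Thus $v<1$, $v$ decreases with $M_X$ at fixed $E$ and $Q^2$, and $v\to1$ as $E\to\infty$ at fixed $M_X$
and $Q^2$.

As a check, consider elastic scattering in the Born approximation, with final lepton momentum $p_2$.
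For an unpolarized beam, the tensor in the space orthogonal to $q$ is proportional to
$(p_1+p_2)^\mu(p_1+p_2)^\nu-Q^2g^{\mu\nu}$. This gives $L_T=Q^2$, $L_L=4m^2$, and $W=4E_B^2$, so that
\ba
\varepsilon_X=\frac{4E_B^2-Q^2}{4E_B^2+Q^2-4m^2}\,.\nn
\ea
This is the ratio $Y_I/Y_{II}$ obtained in \cite{GKB} for a massive lepton. At $m=0$,
\ba
E_B=\frac{E+E_2}{2\sqrt{1+\tau}}\,,\qquad p_{1x}=M\sqrt{\frac{\tau}{1+\tau}}\,\cot\frac{\theta_e}{2}\,,\qquad
v^2=\frac{2\varepsilon}{1+\varepsilon}\,,\nn
\ea
and Eqs.~(\ref{hel}) and (\ref{eps}) reduce to Eqs.~(\ref{AR}) and (\ref{GKB}).

Next, let the beam be unpolarized, and let the target polarization, of degree $\lambda$, make a fixed
angle $\chi$ with it. If $\phi$ is the azimuth of the polarization about the beam, counted from the
recoil momentum toward the $y$ axis, then
\ba
\vec S=\lambda\cos\chi\,(\sin\theta,\,0,\,\cos\theta)
+\lambda\sin\chi\,(-\cos\theta\cos\phi,\;\sin\phi,\;\sin\theta\cos\phi)\,.\nn
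\ea
The transverse components of the recoil polarization are
\ba
P'_x&=&\lambda\cos\chi\,(D_{xx}\sin\theta+D_{xz}\cos\theta)
+\lambda\sin\chi\cos\phi\,(D_{xz}\sin\theta-D_{xx}\cos\theta)\,,\nn\\
P'_y&=&\lambda\sin\chi\sin\phi\;D_{yy}\,.\nn
\ea
For $0<\chi<\pi/2$, their dependence on $\phi$ determines $\lambda D_{xx}$, $\lambda D_{xz}$, and
$\lambda D_{yy}$. This is all that Eq.~(\ref{main}) requires.

Finally, we bound the correction to Eq.~(\ref{hel}) for a massive lepton polarized along its laboratory
momentum with degree $\lambda_\ell$. In the lepton rest frame, $R_\varphi$ is a rotation about $\vec q$.
In that frame $|\vec q\,|^2=Q^2+\Delta^2/4m^2$, while the component of $\vec q$ transverse to the beam
keeps its laboratory value $2M\sqrt{\tau(1+\tau)}\sin\theta$. The angle $\omega$ between the spin and
$\vec q$ therefore satisfies
\ba
\sin\omega=\frac{4mM\sqrt{\tau(1+\tau)}\,\sin\theta}{\sqrt{\Delta^2+4m^2Q^2}}
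\leq\frac{m}{M}\sqrt{1+\frac1\tau}\,.\nn
\ea
The lepton tensor is linear in the spin vector,
$L=L^{(0)}+\lambda_\ell\cos\omega\,L^{\parallel}+\lambda_\ell\sin\omega\,L^{\perp}$.
The sum of the first two terms satisfies condition (iii). The term $L^\perp$ comes from the
off-diagonal elements of $\varrho$, which acquire the phases $e^{\pm i\varphi}$ under $R_\varphi$. It thus
connects only $e_0$ with $e_\pm$.

The tensors $L^{(0)}\pm L^\perp$ are nonnegative, since they describe physical beams. The substitution
$e_0\to te_0$, $e_\pm\to e_\pm/t$ with $t>0$ preserves nonnegativity and leaves $L^\perp$ unchanged.
Write $\sigma_0=\sigma_L+\sigma_T$ for the parts of the unpolarized cross section proportional to $L_L$
and $L_T$. Applying nonnegativity to the recoil spins $\vec\zeta$ and $-\vec\zeta$ shows that the
contribution of $L^\perp$ to $\Pi_i\zeta_i$ is at most $t^2\sigma_L+t^{-2}\sigma_T$ in absolute value.
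Minimizing over $t$, we find that $\vec\Pi$ differs from a vector of the form (\ref{Pi}) by
$\Delta\vec\Pi$, where
\ba
\frac{|\Delta\vec\Pi|}{\sigma_0}\leq|\lambda_\ell|\,\frac{m}{M}\sqrt{1+\frac1\tau}\;
\frac{2\sqrt{\sigma_L\sigma_T}}{\sigma_L+\sigma_T}\,.
\ea
The last factor never exceeds unity, and for Born elastic scattering it is itself proportional to
$m/Q$ at small $m$. The bound holds to all orders and contains no logarithm of $m$. There is no
correction of this kind to Eqs.~(\ref{main}) and (\ref{flip}), or to Eq.~(\ref{hel}) for a photon beam.

\end{document}
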